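\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{assum}[thm]{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\F}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cls}{c_{\mathrm{LS}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Est}{\E_{\mathrm{st}}}
\newcommand{\Esh}{\E_{\mathrm{sh}}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\let\phi=\varphi

\begin{document}

\title[Limit dynamics and optimal tuning of HMC]{Limit Dynamics and Optimal Tuning of the Hybrid Monte-Carlo Algorithm}
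\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of the Hybrid Monte-Carlo (HMC) Markov chain as the dimension $d$ tends to infinity with leapfrog step-size $h\sim l\,d^{-1/4}$, and we use it to decide how the algorithm should be tuned. The target need be neither a product nor log-concave: we assume summable interactions and a logarithmic Sobolev inequality. Any fixed set of coordinates follows the chain with exact Hamiltonian dynamics, run with an independent random clock. The clock counts the acceptances of an explicit Metropolis chain on a Gaussian fluctuation field. This identifies the limit process left open by Beskos, Pillai, Roberts, Sanz-Serna and Stuart. For integration times below the focusing time, we prove that HMC mixes from a warm start in $\mathcal O(d^{1/4})$ gradient evaluations with no logarithmic factor, that correlations in general decay like $\exp(-c\log^2n)$ and not geometrically, and that integrated autocorrelation times converge to an explicit limit. We then prove that, for every such target and every local observable, the acceptance probability that minimises the limiting cost per effective sample is \emph{strictly greater} than the classical value $0.651$. The bound is sharp: it is approached by slowly mixing observables, while in other examples the optimum is arbitrarily close to $1$.
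\end{abstract}
\maketitle

\section{Introduction}

Hybrid, or Hamiltonian, Monte Carlo (HMC) was devised for lattice field theory \cite{DKPR} and is now a standard tool of Bayesian computation. It proposes a move by integrating Hamilton's equations numerically, and corrects the integration error with a single accept/reject decision. Its step-size is usually adapted until the acceptance probability reaches a prescribed value.

The theoretical basis for this practice is the work of Beskos, Pillai, Roberts, Sanz-Serna and Stuart \cite{BPRSS}, which followed arguments in the physics literature \cite{Creutz,GIKP}. For targets with $d$ independent, identically distributed (iid) components they proved that the scaling
\[
h\sim l\,d^{-1/4}
\]
leads to a limiting acceptance probability $a(l)\in(0,1)$. They also showed that two measures of the efficiency of a \emph{single} transition are proportional to $l\,a(l)$, which is largest when $a(l)=0.651$.

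For the Random-Walk Metropolis (RWM) and Metropolis-adjusted Langevin (MALA) algorithms, the analogous one-step calculation is supported by a limit theorem for the whole trajectory of a coordinate \cite{RGG,RR98}. No such theorem was available for HMC. It is argued in \cite{BPRSS} that a coordinate should not be asymptotically Markovian, and the identification of the limit is posed there as an open problem. It has therefore not been known how $0.651$ relates to the variance of Monte-Carlo averages, which is what the user wishes to minimise.

In this paper we solve both problems, for a class of targets that includes interacting, non-convex lattice models. Call \emph{ideal} the HMC chain $\bar Q^0,\bar Q^1,\dots$ that uses the exact Hamiltonian flow. Our results are as follows.

First, as far as any fixed set of coordinates is concerned, the HMC chain behaves as
\[
Q^n\approx\bar Q^{N_n},
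\]
where the clock $N_n$ is independent of $\bar Q$: Theorem \ref{thm:lim}. The clock counts the accepted moves of a Metropolis chain whose state is the Gaussian fluctuation field of all $d$ coordinates. The field retains a memory of earlier steps, so rejections come in clusters.

Second, at this scaling HMC converges to equilibrium at a rate that does not deteriorate with $d$: Theorem \ref{thm:mix}. The rate is $\exp(-c\log^2n)$, and in general only the constant $c$ can be improved. This allows us to sum the correlations and to find the limit of the integrated autocorrelation time: Theorem \ref{thm:iact}.

Third, we minimise the resulting cost per effective sample. In contrast to RWM and MALA, the optimal acceptance probability depends on the target and on the observable. Nevertheless it obeys a universal law,
\begin{equation}\label{eq:main}
0.651\ldots\;<\;a(l_{opt})\;\le\;0.651\ldots+C\,\bar\tau^{-1/2},
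\end{equation}
where $\bar\tau$ is the autocorrelation time of the observable under the ideal chain: Theorem \ref{thm:opt}. Thus the classical value is never exactly optimal, it always corresponds to too large a step, and it is nearly optimal for slowly mixing observables. The lower bound in \eqref{eq:main} comes from a differential inequality in the step-size (Proposition \ref{prop:mono}), which is the main new analytic ingredient. The same inequality confirms one conjecture of \cite{BPRSS}, on the expected time to an acceptance; a second conjecture on that quantity turns out to be false (Theorem \ref{thm:E}).

The first result holds for every integration time. The second and third assume that the integration time is shorter than the focusing time of the dynamics (Condition \ref{cond:T}); Remark \ref{rem:long} says what remains true without this.

Section \ref{sec:hmc} recalls the algorithm and discusses earlier work. Section \ref{sec:limit} describes the limit $d\to\infty$, and Section \ref{sec:opt} treats optimal tuning. The numerical analysis is in Section \ref{sec:leap} and the probabilistic proofs are in Section \ref{sec:proofs}. Section \ref{sec:conc} lists what remains open.

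\section{Hybrid Monte Carlo (HMC)}\label{sec:hmc}

\subsection{Hamiltonian dynamics}
The target is a probability measure $\Pi\propto e^{-V}$ on $\R^d$. We write $x=(q,p)\in\R^{2d}$ and
\[
H(x)=V(q)+\tfrac12|p|^2,\qquad \mu=\Pi\otimes N(0,I)\propto e^{-H}.
\]
Let $\phi_t$ be the flow of $\dot q=p$, $\dot p=-\nabla V(q)$. We fix an integration time $T>0$ and put $\phi=\phi_T$. With $S(q,p)=(q,-p)$, the map $S\circ\phi$ is an involution that preserves $\mu$.

Functions of $q$ are regarded as functions of $x$. Unless stated otherwise, expectations and the norms $\|\cdot\|_k$ of $L^k$ refer to $x\sim\mu$; the $\ell^r$ norm of a vector is $|\cdot|_r$. The \emph{ideal chain} has transition operator
\[
Kf(q)=\E\,[\,f\circ\phi\mid q\,],
\]
which is a self-adjoint contraction of $L^2(\Pi)$.

\subsection{The HMC algorithm}
The leapfrog map $\psi_h:(q,p)\mapsto(q',p')$ is
\begin{equation}\label{eq:leap}
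u=p-\tfrac h2\nabla V(q),\qquad q'=q+hu,\qquad p'=u-\tfrac h2\nabla V(q').
\end{equation}
Given $l>0$, we take
\[
h=T/\lceil Td^{1/4}/l\rceil,\qquad \psi=\psi_h^{T/h},\qquad \Delta=H\circ\psi-H .
\]
Thus $h^2\sqrt d\to l^2$, and $S\circ\psi$ is a volume-preserving involution. From the state $q$, HMC draws $p\sim N(0,I)$ and moves to the position component of $\psi(q,p)$ with probability $1\wedge e^{-\Delta}$. We denote the chain by $Q^n$ and the indicator of acceptance in the transition $n\to n+1$ by $I^n$. The transition operator is $P=A+R$, where
\[
Af(q)=\E\,[\,(1\wedge e^{-\Delta})\,f\circ\psi\mid q\,],\qquad Rf=(1-A1)f .
\]
Both $A$ and $R$ are self-adjoint in $L^2(\Pi)$ and are contractions of $L^1(\Pi)$.

\subsection{Connection with earlier work}
The diffusion limits of RWM and MALA show that one acceptance probability ($0.234$ and $0.574$, respectively) is optimal for all functions of a coordinate \cite{RGG,RR98,RR01}. For HMC, the scaling results we know of concern one transition. Betancourt, Byrne and Girolami \cite{BBG} bound the expected time to an acceptance between two curves, minimised at $0.651$ and $0.801$; these bounds do not determine the true minimiser. Dobson, Sanz-Serna and Zygalakis \cite{DSZ} give a unified treatment of acceptance rates and squared jumping distances for product targets. Shkeir and Grafke \cite{SG} observe, for MALA on a Gaussian target, that the energy is coupled to the accept/reject decision and has its own optimal acceptance probability.

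A second line of work bounds mixing times. Chen, Gatmiry and Jiang \cite{CGJ} proved that HMC mixes from a warm start in $d^{1/4}$ gradient evaluations, up to logarithms, under isoperimetry and a Frobenius--Lipschitz Hessian. Warm starts at the same cost are constructed in \cite{ZAC}, and accelerated dependence on the condition number is obtained for variants of the algorithm in \cite{BR,Ob}. These papers need less smoothness than we do, and they track the condition number, which we do not. Their step-sizes, however, are chosen small enough to make rejections infrequent. They do not describe the regime of fixed $l$, in which the question of optimal tuning arises.

We use several known ideas. Expressing asymptotic variances through the chain of accepted states is as in the analysis of pseudo-marginal algorithms in \cite{DPDK}. Weak Poincar\'e inequalities go back to \cite{RW}, and were applied to Markov chains with lognormal weights in \cite{ALPW}. Lemma \ref{lem:clt} is a second-order Poincar\'e argument in the spirit of \cite{Ch}. Lemma \ref{lem:smooth} is an infinitesimal form of the proposal overlap estimates of \cite{BE,CGJ}.

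\section{Hybrid Monte Carlo in the limit $d\to\infty$}\label{sec:limit}

\subsection{Targets and observables}
For a tensor $M$, let $\|M\|_*$ be the largest sum of absolute values of entries obtained by fixing one index and summing over all the others. For a vector this is the $\ell^\infty$ norm. We consider a sequence of potentials $V=V_d$ and usually omit $d$ from the notation.

\begin{assum}\label{ass}
$V\in C^5(\R^d)$, and there are $B,\cls\ge1$, independent of $d$, such that:
\begin{itemize}
\item[(i)] $\|\nabla^kV(q)\|_*\le B$ for all $q$ and $k=2,3,4,5$;
\item[(ii)] $\operatorname{Ent}_\Pi(f^2)\le2\cls\,\E|\nabla f|^2$ for all smooth $f(q)$.
\end{itemize}
\end{assum}

These assumptions are in force throughout. They hold for iid targets whose one-particle potential $V_0$ has bounded derivatives of orders two to five and is a bounded perturbation of a uniformly convex function \cite{BGL}. They also hold for lattice potentials $\sum_iV_0(q_i)+\sum_{i\sim j}V_1(q_i-q_j)$ on graphs of bounded degree, with $V_1$ equally smooth, if the coupling is weak \cite{OR} or if $V_0$ is uniformly convex and $V_1$ is convex \cite{BGL}. Compared with \cite{BPRSS}, we drop independence but ask for one more derivative and for Gaussian tails.

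Some of the results need a restriction on $T$.

\begin{cond}\label{cond:T}
There is $L>0$, independent of $d$, with $\nabla^2V\preceq L\,I$ and $T\sqrt L<\pi$.
\end{cond}

The constant $\pi$ cannot be increased: for the standard Gaussian target and $T=\pi$, the ideal chain is $q\mapsto-q$.

Put $y=\nabla H(x)$ and $\Lambda=\log(3d)+|y|_\infty$. We use two kinds of observable, each being a sequence of functions on $\R^{2d}$ indexed by $d$.
\begin{itemize}
\item A $C^1$ function $f$ is \emph{local} if $|f|+|\nabla f|_1\le C$. Any bounded smooth function of finitely many coordinates with bounded gradient is local.
\item A $C^2$ function $F$ is \emph{extensive} if $\E F=0$, $\E F^2\le C$ and
\[
|\nabla F|_\infty+\|\nabla^2F\|_*\le Cd^{-1/2}\Lambda^k .
\]
Examples are the centred versions of $d^{-1/2}\sum_iq_i$ and $d^{-1/2}V$.
\end{itemize}
Here $C$ and $k$ do not depend on $d$. Both classes are vector spaces stable under composition with $\phi$ and under $\E[\,\cdot\mid q\,]$, hence under $K$ (see Section \ref{sec:fluct}).

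\subsection{Energy increments}
The leapfrog scheme nearly conserves the modified energy $H-h^2G$ \cite{HLW}, where
\[
G(q,p)=\tfrac1{24}|\nabla V(q)|^2-\tfrac1{12}\nabla^2V(q)[p,p].
\]
We define two extensive observables,
\[
\alpha=d^{-1/2}(G\circ\phi-G),\qquad \beta=\E\,[\,\alpha\mid q\,].
\]
Thus $\beta$ is the part of the energy error that can be predicted from the current position.

For iid targets, the covariances and spectral measures introduced below do not depend on $d$. In general we pass to a subsequence of dimensions along which they converge, which is always possible. Let $\Sigma=\lim\E\alpha^2$. We assume $\Sigma>0$, since otherwise the acceptance probability tends to $1$ for every $l$. Let $\nu$ be the limit of the spectral measures of $\beta/\sqrt\Sigma$ under $K$, and put
\[
\rho=\nu([-1,1])\le1,\qquad \sigma=l^2\sqrt\Sigma,\qquad a=a(l)=2\Phi(-\sigma/2),
\]
with $\Phi$ the standard normal distribution function. None of $\Sigma,\nu,\rho$ depends on $l$.

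\begin{prop}\label{prop:energy}
There are $C,c>0$ such that, for all large $d$ and all $r>0$,
\begin{equation}\label{eq:tail}
\mu(|\Delta|>r)\le C\exp\bigl(-c\min(r^2,d^{1/12}r)\bigr).
\end{equation}
Moreover, for every extensive observable $F(q)$, the following limits hold in $L^2$:
\begin{equation}\label{eq:shift}
\Delta-l^2\alpha\to\sigma^2/2,\qquad F\circ\psi-F\circ\phi+l^2\,\E[\beta F]\to0 .
\end{equation}
\end{prop}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

The integration error in each coordinate vanishes in the limit. By \eqref{eq:shift}, however, these errors add up to a deterministic shift of order one in an extensive observable.

\subsection{The limit dynamics}
Let $\F$ be a countable family of extensive observables of $q$ that contains $\beta$ and is closed under $K$. Write $\langle F,F'\rangle=\lim\E[FF']$ and $\xi_d(q)=(F(q))_{F\in\F}$. Let $\mathsf G$ be the centred Gaussian law on $\R^\F$ with covariance $\langle\cdot,\cdot\rangle$. Let $\varepsilon=(\varepsilon_*,(\varepsilon_F)_{F\in\F})$ be a centred Gaussian family whose covariances are the limits of those of
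\begin{equation}\label{eq:innov}
\varepsilon_d=\bigl(\alpha-\beta,\ (F\circ\phi-KF)_{F\in\F}\bigr).
\end{equation}
Since $\alpha\circ S\circ\phi=-\alpha$, these covariances are
\begin{gather*}
\E\,\varepsilon_*^2=\Sigma-\langle\beta,\beta\rangle,\qquad
\E\,\varepsilon_*\varepsilon_F=-\langle\beta,F\rangle-\langle\beta,KF\rangle,\\
\E\,\varepsilon_F\varepsilon_{F'}=\langle F,F'\rangle-\langle KF,KF'\rangle .
\end{gather*}

The \emph{field chain} on $\R^\F$ is defined as follows. From the state $\xi$, draw a fresh copy of $\varepsilon$, set
\begin{equation}\label{eq:field}
\xi^*(F)=\xi(KF)+\varepsilon_F-l^2\langle\beta,F\rangle,\qquad
\Delta_\infty=l^2\bigl(\xi(\beta)+\varepsilon_*\bigr)+\sigma^2/2,
\end{equation}
and move to $\xi^*$ with probability $1\wedge e^{-\Delta_\infty}$. We show in Section \ref{sec:rep} that this chain is reversible with respect to $\mathsf G$, with mean acceptance probability $a$. Let $\xi^n$ be its stationary version, $\mathsf I^n$ its acceptance indicators, and
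\[
N_n=\mathsf I^0+\dots+\mathsf I^{n-1}
\]
its \emph{clock}. The clock involves only the coordinates $K^j\beta$, and $\langle K^i\beta,K^j\beta\rangle=\Sigma\int\kappa^{i+j}\nu(d\kappa)$. Its law therefore depends only on $\sigma$ and $\nu$.

\begin{thm}\label{thm:lim}
Let $Q^0\sim\Pi$ and let $\bar Q^n$ be the stationary ideal chain. Fix $n$ and $i_0,\dots,i_{n-1}\in\{0,1\}$, and put $k_j=i_0+\dots+i_{j-1}$. Let $f_0,\dots,f_n$ be local observables of $q$, and let $\chi_0,\dots,\chi_n$ be bounded continuous functions of finitely many coordinates of $\R^\F$. Then, as $d\to\infty$,
\begin{multline*}
\E\Bigl[\,\mathbb I_{\{I^j=i_j,\ j<n\}}\prod_{j=0}^nf_j(Q^j)\,\chi_j(\xi_d(Q^j))\Bigr]\\
-\E\Bigl[\,\prod_{j=0}^nf_j(\bar Q^{k_j})\Bigr]\;
\E\Bigl[\,\mathbb I_{\{\mathsf I^j=i_j,\ j<n\}}\prod_{j=0}^n\chi_j(\xi^j)\Bigr]\longrightarrow0 .
\end{multline*}
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

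In words, extensive observables follow the field chain, and local observables follow $\bar Q^{N_n}$ with $\bar Q$ independent of the field. For an iid target, the trajectory of the first particle together with the field converges in law to the Markov chain $(\bar q^{\,N_n},\xi^n)$, where $\bar q$ is the one-particle ideal chain.

A local observable $f(q)$ is \emph{normalised} if it has mean $0$ and variance $1$. We then write $\nu_f$ for the limit of its spectral measures under $K$. Theorem \ref{thm:lim} gives
\begin{equation}\label{eq:corr}
\E\,[\,f(Q^0)f(Q^n)\,]\longrightarrow\int\E\,[\lambda^{N_n}]\,\nu_f(d\lambda).
\end{equation}

\begin{rem}
Let $a(\xi)$ be the acceptance probability at $\xi$. If $\rho=0$, the $\mathsf I^n$ are iid. If $\rho>0$, then $a(\xi)$ is not constant, and by reversibility
\[
\E[\lambda^{N_2}]-\bigl(\E[\lambda^{N_1}]\bigr)^2=(1-\lambda)^2\Var a(\xi)>0\qquad(\lambda\ne1).
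\]
Hence $\bar q^{\,N_n}$ alone is not a Markov chain, unless $\bar q$ is constant in time. This proves the prediction of \cite{BPRSS}. Example \ref{ex:iid} shows that the case $\rho>0$ is not exceptional.
\end{rem}

\subsection{Convergence to equilibrium}
\begin{thm}\label{thm:mix}
{\rm(a)} Under Condition \ref{cond:T}, for every $l>0$ there are $C,c,d_0$ such that, for all $d\ge d_0$, $n\ge1$ and bounded $f(q)$ of mean zero,
\[
\|P^nf\|_2\le C\,\|f\|_\infty\exp\bigl(-c\min(\log^2n,\ d^{1/12}\log n)\bigr).
\]
{\rm(b)} If $\rho>0$, then for every normalised local observable $f$ and every $n\ge1$,
\[
\lim_{d\to\infty}\|P^nf\|_2^2\ge\frac14\,\Phi\Bigl(-\frac{\log(4n)}{\sigma\sqrt\rho}\Bigr).
\]
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

Suppose that $Q^0$ has a density with respect to $\Pi$ whose $L^2$ norm is at most $M$. By (a) and the Cauchy--Schwarz inequality, HMC then reaches total variation error $\epsilon$ after a number of transitions that depends on $M/\epsilon$ but not on $d$, that is, after $\mathcal O(d^{1/4})$ gradient evaluations. By (b), when $\rho>0$ there is no spectral gap uniform in $d$, and the slow tail is present in the correlations of every local observable.

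\section{Optimal tuning of HMC}\label{sec:opt}

\subsection{Autocorrelation times}
For a normalised local observable $f$, the variance of the average of $n$ stationary samples is asymptotic to $\tau_d/n$, where
\[
\tau_d=1+2\sum_{n\ge1}\E\,[\,f(Q^0)f(Q^n)\,].
\]
The corresponding limit for the ideal chain is $\bar\tau=\int\frac{1+\lambda}{1-\lambda}\,\nu_f(d\lambda)$. For $|\lambda|<1$ define
\[
\Gamma(\lambda)=\sum_{n\ge0}\E[\lambda^{N_n}],\qquad D(\lambda)=\Gamma(\lambda)-\frac1{a(1-\lambda)} .
\]
The function $D$ would vanish if acceptances were independent. Note that $\Gamma(0)=\E[1/a(\xi)]$, which exceeds $1/a$ exactly when $\rho>0$. Let $\delta\in(0,1]$ be such that $\nu$ is supported in $[-1+\delta,1]$.

\begin{thm}\label{thm:iact}
Under Condition \ref{cond:T}, we have $0<\bar\tau<\infty$ and
\begin{equation}\label{eq:tau}
\lim_{d\to\infty}\tau_d=\tau(l):=\int(2\Gamma-1)\,d\nu_f=\frac{\bar\tau+1}{a}-1+2\int D\,d\nu_f .
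\end{equation}
The number $\delta$ can be chosen to depend only on $B,L,T$, and for all $|\lambda|<1$,
\begin{equation}\label{eq:D}
\tfrac12\bigl(\Gamma(0)-1/a\bigr)\le D(\lambda)\le C(\sigma)\,\sigma^2\delta^{-2},
\end{equation}
where $C(\cdot)$ is a universal function that is bounded on bounded sets.
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

The upper bound in \eqref{eq:D} involves neither $\cls$ nor $f$. However slowly the ideal chain mixes, the accept/reject step multiplies the autocorrelation time by $1/a$ and adds a bounded amount.

\subsection{Asymptotically optimal acceptance probability}
A transition takes $T/h$ gradient evaluations. The cost of one effective sample is therefore asymptotic to $T\,d^{1/4}\,\mathsf C(l)$, where
\[
\mathsf C(l)=\tau(l)/l .
\]
Let $l_0$ be the maximiser of $l\,a(l)$, and put
\[
\gamma(\sigma)=-\,l\,\frac{a'(l)}{a(l)}=\frac{\sigma\,\Phi'(\sigma/2)}{\Phi(-\sigma/2)} .
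\]
This function increases, and $l_0$ corresponds to the root $\sigma_0=0.90\ldots$ of $\gamma=1$. The classical acceptance probability is $a_0=a(l_0)=0.651\ldots$

\begin{thm}\label{thm:opt}
Assume Condition \ref{cond:T} and let $f$ be any normalised local observable.
\begin{itemize}
\item[(a)] The cost $\mathsf C$ is strictly increasing on $[l_0,\infty)$. It attains its minimum, and every minimiser satisfies $a(l_{opt})>a_0$.
\item[(b)] There is a constant $C_\delta$, depending only on $\delta$, such that
\[
\mathsf C(l_0)\le(1+C_\delta/\bar\tau)\,\mathsf C(l_{opt}),\qquad a(l_{opt})\le a_0+C_\delta\,\bar\tau^{-1/2}.
\]
\end{itemize}
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

Part (a) is not a consequence of $D\ge0$, since an inequality between two functions does not order their minimisers. It rests on the following inequality, which holds for every $T$.

\begin{prop}\label{prop:mono}
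There is a universal $\sigma_1<\sigma_0$ such that, for every $|\lambda|<1$, the function $\sigma\mapsto\Gamma(\lambda)$ is nondecreasing on $[\sigma_1,\infty)$ and satisfies there, in the sense of measures,
\[
2\sigma\,\frac{d\Gamma}{d\sigma}\ge\min\bigl(1,\gamma(\sigma)\bigr)\Bigl(\Gamma+\frac{\sigma^2\rho}4\Bigr).
\]
\end{prop}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

\begin{rem}\label{rem:long}
Without Condition \ref{cond:T} we cannot exchange the limit in $d$ with the sum over $n$. If $\int(1-|\lambda|)^{-1}d\nu_f<\infty$, however, $\tau(l)$ is still the autocorrelation time formed from the limits \eqref{eq:corr}, and Theorem \ref{thm:opt}(a) holds with the same proof.
\end{rem}

\subsection{The expected time to an acceptance}
In \cite[Section 4.1]{BPRSS}, cost is measured by the expected work until the first acceptance. This is proportional to $l^{-1}\E[1/A1]$, and the value $0.651$ is obtained after replacing $\E[1/A1]$ by its lower bound $1/\E[A1]$. The authors suggest that the true optimum is at least $0.651$, and conjecture that the effect of the replacement disappears as $d\to\infty$. The first statement is true and the second is false.

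\begin{thm}\label{thm:E}
For every $T$, $\E[1/A1]\to\Gamma(0)$. If $\rho=0$ then $\Gamma(0)=1/a$. If $\rho>0$ then $\Gamma(0)>1/a$, and every minimiser of $l\mapsto\Gamma(0)/l$ has acceptance probability strictly greater than $a_0$.
\end{thm}
\begin{proof}See Section \ref{sec:proofs}.\end{proof}

\subsection{Examples}
\begin{exam}[Harmonic oscillator]
Let $V=|q|^2/2$ and $0<T<\pi$. Then
\[
\beta=-\frac{\sin^2T}{8\sqrt d}\,(|q|^2-d),\qquad K\beta=(\cos^2T)\,\beta,\qquad \Sigma=\frac{\sin^2T}{16},\qquad\rho=\frac{\sin^2T}2 .
\]
The clock is driven by the single variable $\xi(\beta)$, and we may take $\delta=1$ for every $T$. For a fixed $f(q_1)$, the measure $\nu_f$ gives the point $\cos^kT$ the square of the $k$th Hermite coefficient of $f$.

As $T\to0$ we have $\bar\tau\to\infty$, so $a(l_{opt})\to a_0$ by Theorem \ref{thm:opt}. If $f$ is odd and $T\to\pi$, then $\bar\tau\to0$. By Theorem \ref{thm:iact}, $\tau/\sqrt\sigma$ is $\mathcal O(\sqrt{\bar\tau})$ at $\sigma=\bar\tau$, and it is at least $(1/a-1)/\sqrt\sigma$ for every $\sigma$. Hence $a(l_{opt})\to1$. Even for this one target, the optimal acceptance probabilities have infimum $0.651\ldots$ and supremum $1$.
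\end{exam}

\begin{exam}[Product targets]\label{ex:iid}
Let the target be iid with scalar potential $V_0$, and consider one particle. For $g\in C_c^\infty(\R)$, formula \eqref{eq:Gdot} below and the invariance of $\mu$ give
\[
\E\,[\,g\,(G\circ\phi_T-G)\,]=-\tfrac18T^2\,\E\,[\,g'\,(V_0'V_0''-V_0''')\,]+o(T^2).
\]
If $V_0'V_0''-V_0'''$ vanished identically, the integrable function $V_0''e^{-V_0}$ would be constant, hence zero, and $V_0$ would be affine. So $\rho>0$ for every such target and all small $T$.
\end{exam}

\section{Estimates for the leapfrog algorithm}\label{sec:leap}

In this section $h\le1$, and $C$ depends only on $B$ and $T$, and on $L$ where Condition \ref{cond:T} is used.

\subsection{Preliminaries}
The norm $\|\cdot\|_*$ is submultiplicative when two tensors are contracted over one index and at least one index remains free. H\"older's inequality with weights $|M_{i_1\dots i_k}|$ gives
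\begin{equation}\label{eq:holder}
|M[u_1,\dots,u_k]|\le\|M\|_*\prod_j|u_j|_{r_j},\qquad\sum_j1/r_j=1 .
\end{equation}
In particular, a matrix has operator norm at most $\|M\|_*$ on every $\ell^r$. For a tensor of order three, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:hs}
\|M[u]\|_{\HS}^2\le\sum_{j,k}\Bigl(\sum_i|M_{ijk}|\Bigr)\Bigl(\sum_i|M_{ijk}|u_i^2\Bigr)\le\|M\|_*^2|u|_2^2 .
\end{equation}

\begin{lem}\label{lem:flow}
Let $t,jh\in[0,T]$ with $|t-jh|\le h$, let $1\le r\le\infty$, and let $\chi$ be $\phi_t$ or $\psi_h^j$. Then
\begin{gather*}
\|D\chi\|_*+\|D^2\chi\|_*\le C,\qquad|y(\chi(x))|_r\le C|y(x)|_r,\\
|\psi_h^j(x)-\phi_t(x)|_r\le Ch|y(x)|_r,\qquad\|D\psi_h^j(x)-D\phi_t(x)\|_*\le Ch\Lambda(x).
\end{gather*}
\end{lem}
\begin{proof}
The vector field $X=(p,-\nabla V)$ satisfies $|X|_r=|y|_r$ and $\|DX\|_*,\|D^2X\|_*\le B$. Thus $X$ and $y$ are $B$-Lipschitz in $\ell^r$, and $\|DX(x)-DX(x')\|_*\le B|x-x'|_\infty$. It follows that both one-step maps $\chi_h=\phi_h$ and $\chi_h=\psi_h$ satisfy
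\begin{gather*}
|\chi_h(x)-x-hX|_r\le Ch^2|y|_r,\qquad\|D\chi_h-I-hDX\|_*\le Ch^2\Lambda,\\
\|D\chi_h-I\|_*+\|D^2\chi_h\|_*\le Ch .
\end{gather*}
The four bounds follow in turn from the chain rule and Gronwall's lemma.
\end{proof}

\subsection{Estimates for the energy error}
Write $\mathcal R=\Delta-h^2(G\circ\phi-G)$.

\begin{lem}\label{lem:energy}
We have $|\nabla G|_\infty+\|\nabla^2G\|_*\le C\Lambda^2$, $|\nabla G|_2^2\le C(d+|y|_4^4)$, and
\begin{gather*}
|\Delta|\le Ch|y|_2^2,\qquad|\Delta|\le Ch^2(d+|y|_3^3),\qquad|\nabla\Delta|_2^2\le Ch^4(d+|y|_6^6),\\
|\mathcal R|\le Ch^3(d+|y|_4^4),\qquad|\nabla\mathcal R|_\infty\le Ch^3\Lambda^4 .
\end{gather*}
\end{lem}
\begin{proof}
In the notation of \eqref{eq:leap}, the energy error in one step is
\[
V(q')-V(q)-\tfrac h2\,u\cdot\bigl(\nabla V(q)+\nabla V(q')\bigr)+\tfrac{h^2}8\bigl(|\nabla V(q')|^2-|\nabla V(q)|^2\bigr).
\]
Since $\nabla V$ is Lipschitz, its absolute value is at most $Ch^2|y|_2^2$, which gives the first bound on $\Delta$. By the error formula for the trapezoidal rule, it also equals $h^3\omega(x,h)$, where $q_s=q+shu$ and
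\[
\omega(x,h)=\int_0^1\Bigl\{\tfrac14\nabla^2V(q_s)[\nabla V(q_s),u]-\tfrac12s(1-s)\nabla^3V(q_s)[u,u,u]\Bigr\}ds .
\]
Direct differentiation shows that
\begin{equation}\label{eq:Gdot}
\frac d{dt}\Big|_{t=0}G\circ\phi_t=\tfrac14\nabla^2V[\nabla V,p]-\tfrac1{12}\nabla^3V[p,p,p]=\omega(x,0).
\end{equation}
Hence
\[
\Delta=h^3\sum_{j<T/h}\omega(\psi_h^jx,h),\qquad
\mathcal R=h^2\sum_{j<T/h}\int_{jh}^{(j+1)h}\bigl\{\omega(\psi_h^jx,h)-\omega(\phi_tx,0)\bigr\}dt .
\]

Each of $\omega,\nabla\omega,\nabla^2\omega$ is an integral of finitely many terms of one form: a tensor with bounded $\|\cdot\|_*$ norm, applied to $k\le3$ of the vectors $p,\nabla V(q),\nabla V(q_s)$. The same is true of $\partial_h\omega$ and $\partial_h\nabla\omega$ with $k\le4$, and of $\nabla G$ and $\nabla^2G$ with $k\le2$. At most five derivatives of $V$ occur. By \eqref{eq:holder}, a scalar term is at most $C|y|_k^k$ and a vector term has $\ell^r$ norm at most $C|y|_{kr}^k$. A matrix term has $\|\cdot\|_*$ norm at most $C\Lambda^k$. Since $|y|_k^k\le2d+|y|_{k'}^{k'}$ for $k\le k'$, we obtain the bounds on $G$, together with
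\begin{gather*}
|\omega|\le C(d+|y|_3^3),\qquad|\nabla\omega|_2^2\le C(d+|y|_6^6),\\
|\partial_h\omega|+|\nabla\omega|_{4/3}^{4/3}\le C(d+|y|_4^4),\\
|\nabla\omega|_\infty+\|\nabla^2\omega\|_*\le C\Lambda^3,\qquad|\partial_h\nabla\omega|_\infty\le C\Lambda^4 .
\end{gather*}
With Lemma \ref{lem:flow}, the first line gives the other two bounds on $\Delta$.

On the segment joining $\psi_h^jx$ to $\phi_tx$, the $\ell^r$ norm of $\nabla H$ is at most $C|y(x)|_r$. The second line and $|\psi_h^jx-\phi_tx|_4\le Ch|y|_4$ therefore bound the integrand in $\mathcal R$ by $Ch(d+|y|_4^4)$. The third line and Lemma \ref{lem:flow} bound the $\ell^\infty$ norm of its gradient by $Ch\Lambda^4$.
\end{proof}

\subsection{Smoothing by the proposal}
Let $Wf=\E[\,f\circ\psi\mid q\,]$ be the proposal operator.

\begin{lem}\label{lem:smooth}
Under Condition \ref{cond:T} there are $c_1,h_0>0$, depending only on $B,L,T$, such that for $h\le h_0$ and all $f\in C_b^1(\R^d)$,
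\begin{equation}\label{eq:smooth}
|\nabla Wf(q)|^2\le c_1\Var(f\circ\psi\mid q).
\end{equation}
The same holds with $K,\phi$ in place of $W,\psi$.
\end{lem}
\begin{proof}
Let $n=T/h$ and let $q_j$ be the position after $j$ steps. We first show that $(\partial_pq_n)^{-1}$ exists and has operator norm at most $C$. For $v\in\R^d$, the vectors $z_j=(\partial_pq_j)v$ satisfy
\[
z_0=0,\qquad z_1=hv,\qquad z_{j+1}-2z_j+z_{j-1}=-h^2\nabla^2V(q_j)z_j .
\]
Put $\tilde z_j=z_j-(j/n)z_n$, so that $\tilde z_0=\tilde z_n=0$. The discrete Wirtinger inequality and summation by parts give
\[
4\sin^2\Bigl(\frac\pi{2n}\Bigr)\sum|\tilde z_j|^2\le\sum|\tilde z_{j+1}-\tilde z_j|^2\le h^2L\sum|\tilde z_j|^2+h^2B|z_n|\sum|\tilde z_j| .
\]
As $h\to0$ we have $4h^{-2}\sin^2(\pi/2n)\to\pi^2/T^2>L$. For small $h$ it follows that $\sum|\tilde z_j|^2\le Cn|z_n|^2$, and so $\sum|z_j|\le Cn|z_n|$. Since $z_n=Tv-h^2\sum_{j<n}(n-j)\nabla^2V(q_j)z_j$, we conclude that $|v|\le C|z_n|$.

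Now fix a unit vector $u$ and set $v=(\partial_pq_n)^{-1}(\partial_qq_n)u$, so that $|v|\le C$. Differentiating in $p$ gives
\[
(\partial_pq_n)\,\partial_{p_k}v=D^2q_n[(u,-v),(0,e_k)].
\]
By \eqref{eq:hs} and Lemma \ref{lem:flow}, $\|\partial_pv\|_{\HS}\le C$. Gaussian integration by parts yields
\[
u\cdot\nabla Wf=\E\,[\,v\cdot\nabla_p(f(q_n))\mid q\,]=\E\,[\,f(q_n)\,(p\cdot v-\operatorname{div}_pv)\mid q\,].
\]
Given $q$, the last factor has mean zero and second moment at most $\E[\,|v|^2+\|\partial_pv\|_{\HS}^2\mid q\,]\le C$. This proves \eqref{eq:smooth}. For the exact flow, let $h\to0$ with $d$ fixed.
\end{proof}

\section{Proofs of probabilistic results}\label{sec:proofs}

\subsection{Gaussian fluctuations}\label{sec:fluct}
The measure $\mu$ satisfies the logarithmic Sobolev and Poincar\'e inequalities with constant $\cls$. By \cite{AS}, it follows that
\begin{equation}\label{eq:AS}
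\|F-\E F\|_k\le C\sqrt k\,\bigl\||\nabla F|_2\bigr\|_k\qquad(k\ge2)
\end{equation}
for locally Lipschitz $F$. The components of $y$ have mean zero. They are $B$-Lipschitz, as is $|y|_r$ for $r\ge2$. Hence
\begin{equation}\label{eq:y}
\bigl\||y|_r\bigr\|_k\le C_r(d^{1/r}+\sqrt k)\quad(2\le r<\infty),\qquad\|\Lambda\|_k\le C_k\log(3d).
\end{equation}
Lemma \ref{lem:flow} and the bound $\E[\Lambda^k\mid q]\le C_k\Lambda^k$ show that local and extensive observables are stable under composition with $\phi$ and under $\E[\,\cdot\mid q\,]$. By Lemma \ref{lem:energy}, $\Var G\le Cd$ and $\alpha$ is extensive.

\begin{lem}\label{lem:clt}
Let $\mathcal G$ be either the trivial $\sigma$-algebra or the one generated by $q$. If $F$ is extensive with $\E[F\mid\mathcal G]=0$, and $f$ is local, then
\[
\E\,[\,e^{iF}f\mid\mathcal G\,]-e^{-\E F^2/2}\,\E\,[\,f\mid\mathcal G\,]\to0\quad\text{in }L^1 .
\]
\end{lem}
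\begin{proof}
Let $S_t$ be the semigroup of the Langevin equation $dX=-\nabla H(X)\,dt+\sqrt2\,dw$. In the first case it acts on all coordinates, and in the second on $p$ alone; $\nabla'$ denotes the gradient in the coordinates that move. We have $\|S_tF\|_2\le Ce^{-t/\cls}$.

Fix $t$ and put $u=\int_0^tS_vF\,dv$. The noise is additive, so the first two derivatives of the stochastic flow have $\|\cdot\|_*$ norms at most $C_t$, by Gronwall's lemma. In the same way,
\[
|X_v-x|_\infty\le C_t\bigl(|y|_\infty+\sup_{v'\le t}|w_{v'}|_\infty\bigr),
\]
which gives $S_v\Lambda^k\le C_{t,k}\Lambda^k$ for $v\le t$. Thus $u$ is extensive.

Let $Z=\nabla'u\cdot\nabla'F$. Then $|\nabla Z|_2$ and $|\nabla'u\cdot\nabla'f|$ are at most $Cd^{-1/2}\Lambda^{k}$ for some $k$. By \eqref{eq:y} and the Poincar\'e inequality, $Z-\E Z$ and $\nabla'u\cdot\nabla'f$ tend to zero in $L^2$. Integration by parts gives
\[
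\E\,[\,(F-S_tF)\,g\mid\mathcal G\,]=\E\,[\,\nabla'u\cdot\nabla'g\mid\mathcal G\,]
\]
for $g\in H^1(\mu)$. The choice $g=F$ shows that $|\E Z-\E F^2|\le Ce^{-t/\cls}$. The choice $g=e^{i\theta F}f$ shows that $\chi(\theta)=\E[e^{i\theta F}f\mid\mathcal G]$ satisfies
\[
\limsup_{d\to\infty}\ \sup_{0\le\theta\le1}\bigl\|\chi'(\theta)+\theta\,\E[F^2]\,\chi(\theta)\bigr\|_1\le Ce^{-t/\cls}.
\]
Let $t\to\infty$ and integrate in $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Let $M_k=\|\Delta-\E\Delta\|_k$. Lemma \ref{lem:energy}, \eqref{eq:AS} and \eqref{eq:y} give four bounds:
\begin{align*}
M_k&\le C\sqrt k\,(1+d^{-1/2}k^{3/2}),\\
M_k&\le C\sqrt k\,(1+d^{-1/2}k)+C(d^{1/4}+d^{-3/4}k^2),\\
M_k&\le C(d^{1/2}+d^{-1/2}k^{3/2}),\\
M_k&\le C(d^{3/4}+d^{-1/4}k).
\end{align*}
The first comes from $\nabla\Delta$. The second comes from $\nabla G$, the invariance of $\mu$ under $\phi$, and the bound on $|\mathcal R|$. The last two come from the bounds on $|\Delta|$. Using them respectively for $k$ in $[2,d^{3/8}]$, $[d^{3/8},d^{5/8}]$, $[d^{5/8},d^{5/6}]$ and $[d^{5/6},\infty)$, we find
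\[
M_k\le C(\sqrt k+d^{-1/12}k)\qquad(k\ge2).
\]
Markov's inequality now gives \eqref{eq:tail} for $\Delta-\E\Delta$. In particular, each exponential moment of $\Delta-\E\Delta$ is bounded for large $d$.

Next, $\Var\mathcal R\le Cdh^6\|\Lambda\|_8^8\to0$, so $\Delta-\E\Delta-l^2\alpha\to0$ in $L^2$. By Lemma \ref{lem:clt}, $l^2\alpha$ converges in law to $N(0,\sigma^2)$. Volume preservation gives $\E e^{-\Delta}=1$, and so
\[
\E\Delta=\log\E e^{-(\Delta-\E\Delta)}\to\sigma^2/2 .
\]
This proves \eqref{eq:tail} and the first limit in \eqref{eq:shift}.

By Lemma \ref{lem:flow}, $|\nabla(F\circ\psi-F\circ\phi)|_\infty\le Cd^{-1/2}h\Lambda^{k+1}$. Hence the variance of $F\circ\psi-F\circ\phi$ tends to zero. Since $S\circ\psi$ is a volume-preserving involution, its mean is $\E[Fe^{-\Delta}]$. The variables $Fe^{-\Delta}$ are uniformly integrable. By Lemma \ref{lem:clt}, $(F,\alpha)$ is asymptotically Gaussian along any subsequence on which its covariance converges. Therefore $\E[Fe^{-\Delta}]+l^2\E[F\alpha]\to0$, and $\E[F\alpha]=\E[F\beta]$.
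\end{proof}

\subsection{The field chain}\label{sec:rep}
Write the transition operator of the field chain as $\sA+\sR$, the sum of its accepting and rejecting parts. We first put $\sA$ in a symmetric form.

Fix a finite set $\F_0\subset\F$ containing $\beta$, and let $\xi\sim\mathsf G$. Let $\X$ be the linear span of the Gaussian variables
\[
\xi(F),\qquad\xi(KF)+\varepsilon_F\quad(F\in\F_0),\qquad e=(\xi(\beta)+\varepsilon_*)/\sqrt\Sigma,
\]
with covariance as inner product. These covariances are the limits of those of $F$, $F\circ\phi$ and $\alpha/\sqrt\Sigma$. Composition with $S\circ\phi$ thus induces an orthogonal involution $U$ of $\X$ that exchanges the first two families and satisfies $Ue=-e$. Let $P_0$ be the orthogonal projection onto the span $\X_0$ of the $\xi(F)$, $F\in\F_0$, and put
\[
K_0=P_0UP_0,\qquad b=P_0e=\xi(\beta)/\sqrt\Sigma .
\]
Then $|e|=1$ and $|b|^2=\rho$. None of these objects depends on $l$.

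Put $s=\sigma/2$. For $\eta\in\X$ write $\eta=we+\eta^\perp$ with $\eta^\perp\perp e$. Realise the Gaussian variables above as inner products with a standard normal vector $\zeta$ in $\X$, and set $\eta=\zeta+se$. On $\F_0$, \eqref{eq:field} becomes
\[
\xi=P_0\eta-sb,\qquad\xi^*=P_0U\eta-sb,\qquad\Delta_\infty=\sigma w .
\]
We use four expectations on $\X$. Under each, $\eta^\perp$ is standard normal and independent of $w$:
\begin{gather*}
\Est:\ w\sim N(0,1);\qquad\Esh:\ w\sim N(s,1);\qquad\E_0:\ w=0;\\
\E_J:\ w\text{ has density }\varrho(w)=\Phi'(|w|+s)/a .
\end{gather*}
Because $(1\wedge e^{-\sigma w})\,\Phi'(w-s)=a\varrho(w)$, the functions $u_i(\eta)=\chi_i(P_0\eta-sb)$ satisfy
\begin{equation}\label{eq:flux}
\E\,[\chi_1(\xi)]=\Esh u_1,\qquad\E\,[\,\chi_1(\xi)\,\sA\chi_2(\xi)\,]=a\,\E_J[\,u_1\cdot(u_2\circ U)\,].
\end{equation}
The expectation $\E_J$ is invariant under $U$. So $\sA$ is self-adjoint in $L^2(\mathsf G)$, and the field chain is reversible with mean acceptance probability $a$.

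\begin{proof}[Proof of Theorem \ref{thm:lim}]
Let $f(q)$ be local, and let $\chi$ be a bounded continuous function of finitely many coordinates. By \eqref{eq:field}, $\sA\chi$ and $\sR\chi$ are functions of the same kind. We claim that, in $L^1(\Pi)$,
\begin{equation}\label{eq:inter}
A[f\,\chi(\xi_d)]-(Kf)\,(\sA\chi)(\xi_d)\to0,\qquad R[f\,\chi(\xi_d)]-f\,(\sR\chi)(\xi_d)\to0 .
\end{equation}
Write $(1\wedge e^{-\Delta_\infty})\chi(\xi^*)=\Theta(\xi,\varepsilon)$. This is a bounded continuous function of finitely many coordinates. Recall $\varepsilon_d$ from \eqref{eq:innov}. Each coordinate of $(\xi_d,\varepsilon_d)$ is bounded in $L^2$, so \eqref{eq:shift} implies
\[
(1\wedge e^{-\Delta})\,\chi(\xi_d\circ\psi)-\Theta(\xi_d,\varepsilon_d)\to0\quad\text{in }L^1 .
\]
Also $|f\circ\psi-f\circ\phi|\le Ch\Lambda\to0$ in $L^1$. The first claim thus reduces to
\[
\E\,[\,\Theta(\xi_d,\varepsilon_d)\,f\circ\phi\mid q\,]-(Kf)\,\E_\varepsilon[\Theta(\xi_d,\varepsilon)]\to0\quad\text{in }L^1,
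\]
where $\E_\varepsilon$ averages over $\varepsilon$ only. When $\Theta$ is a trigonometric polynomial, this is Lemma \ref{lem:clt} with $\mathcal G$ generated by $q$. A general $\Theta$ can be approximated, uniformly on compact sets, by uniformly bounded trigonometric polynomials, and tightness gives the claim. The second limit in \eqref{eq:inter} follows from the first with $f=\chi=1$.

The first expectation in the theorem equals $\E[g_0T_0(g_1T_1(\cdots T_{n-1}g_n))]$. Here $g_j=f_j\chi_j(\xi_d)$, and $T_j$ is $A$ or $R$ according as $i_j$ is $1$ or $0$. Local observables are closed under products and under $K$, and $A$ and $R$ contract $L^1$. We may therefore apply \eqref{eq:inter} $n$ times, starting from the innermost term. Up to $o(1)$ we are left with $\E[f\chi(\xi_d)]$, where $\E f$ and $\int\chi\,d\mathsf G$ are the two factors in the statement. Finally $\E[f\chi(\xi_d)]-\E f\int\chi\,d\mathsf G\to0$, by Lemma \ref{lem:clt} with trivial $\mathcal G$ and the same approximation.
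\end{proof}

\subsection{Convergence to equilibrium}
\begin{proof}[Proof of Theorem \ref{thm:mix}]
(a) Let $f\in C_b^1$. The Poincar\'e inequality and \eqref{eq:smooth} give $\Var(Wf)\le\cls c_1\,\E\Var(f\circ\psi\mid q)$. For either sign,
\[
\E(f\pm f\circ\psi)^2=\|f\pm Wf\|_2^2+\E\Var(f\circ\psi\mid q).
\]
Since $\sqrt{\Var f}\le\|f\pm Wf\|_2+\sqrt{\Var(Wf)}$, we obtain
\begin{equation}\label{eq:PI}
\Var f\le(1+\cls c_1)\,\E(f\pm f\circ\psi)^2 .
\end{equation}
By approximation this holds for all bounded measurable $f$. Let $\E f=0$ and $r>0$. Keeping only proposals with $\Delta\le r$, we find
\begin{align*}
\E[f\,(I\pm P)f]&\ge\tfrac12e^{-r}\,\E\bigl[(f\pm f\circ\psi)^2\,\mathbb I_{\Delta\le r}\bigr]\\
&\ge ce^{-r}\bigl(\|f\|_2^2-C\|f\|_\infty^2\,\mu(\Delta>r)\bigr).
\end{align*}
Apply this with the minus sign to $(f+Pf)/2$ and with the plus sign to $(f-Pf)/2$, and add. The left-hand sides sum to $\frac12(\|f\|_2^2-\|Pf\|_2^2)$, and the squared norms of the two functions sum to at least $\frac12\|f\|_2^2$. With new constants,
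\[
\|Pf\|_2^2\le(1-ce^{-r})\|f\|_2^2+ce^{-r}\,C\|f\|_\infty^2\,\mu(\Delta>r).
\]
As $P$ contracts $L^\infty$, iteration gives
\[
\|P^nf\|_2^2\le\|f\|_\infty^2\bigl\{\exp(-cne^{-r})+C\mu(\Delta>r)\bigr\}.
\]
Take $r=\frac12\log n$ and use \eqref{eq:tail}.

(b) For $|\lambda|\le1$, the operator $\sR+\lambda\sA$ is a self-adjoint contraction of $L^2(\mathsf G)$, and $\E[\lambda^{N_n}\mid\xi^0]=(\sR+\lambda\sA)^n1(\xi^0)$. Hence $\E[\lambda^{N_{2n}}]=\E\,(\E[\lambda^{N_n}\mid\xi^0])^2$. If $a(\xi^0)\le1/(4n)$, then $N_n=0$ with conditional probability at least $3/4$, and so $\E[\lambda^{N_n}\mid\xi^0]\ge1/2$. Moreover
\[
a(\xi)\le\E[e^{-\Delta_\infty}\mid\xi]\le e^{-l^2\xi(\beta)},\qquad l^2\xi(\beta)\sim N(0,\sigma^2\rho).
\]
Thus $\E[\lambda^{N_{2n}}]\ge\frac14\Phi(-\log(4n)/(\sigma\sqrt\rho))$. Now apply \eqref{eq:corr} to $\|P^nf\|_2^2=\E[f(Q^0)f(Q^{2n})]$.
\end{proof}

\subsection{Autocorrelation times}
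By Jensen's inequality, $\Gamma(0)=\E[1/a(\xi)]\le\E[1\vee e^{\Delta_\infty}]<\infty$. The accepted states of the field chain form a Markov chain with operator $\tilde{\mathsf P}=a(\xi)^{-1}\sA$, reversible with respect to $\tilde{\mathsf G}=(a(\xi)/a)\,\mathsf G$. Put $g=a/a(\xi)$, so that $\mathsf G=g\,\tilde{\mathsf G}$. The mean holding time at $\xi$ is $g/a$. The expected number of $n$ with $N_n=k$ is therefore $a^{-1}(g,\tilde{\mathsf P}^kg)$, with inner product in $L^2(\tilde{\mathsf G})$, and this is at most $\Gamma(0)$. It follows that
\begin{equation}\label{eq:jump}
\sum_{n\ge0}\E|\lambda|^{N_n}\le\frac{\Gamma(0)}{1-|\lambda|},\qquad
D(\lambda)=\frac1a\bigl(g-1,(I-\lambda\tilde{\mathsf P})^{-1}(g-1)\bigr).
\end{equation}

We also need a variational formula. The spectral theorem for $\sR+\lambda\sA$ gives
\[
\Gamma(\lambda)=\sup_{\chi\in L^2(\mathsf G)}\bigl\{2\,\E\chi-\E[\chi\,(I-\sR-\lambda\sA)\chi]\bigr\}.
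\]
We may take $\F=\{K^j\beta:j\ge0\}$, and we may restrict $\chi$ to polynomials, which are dense. Let $\F_0=\{\beta,\dots,K^k\beta\}$ with $k\ge2$, and let $\mathcal P_k$ be the space of polynomials of degree at most $k$ in $P_0\eta$. For a function $u$ on $\X$, put
\begin{gather*}
u_\pm=u\pm u\circ U,\qquad\theta_\pm=(1\mp\lambda)/4,\\
\sQ(u)=\theta_+u_+^2+\theta_-u_-^2,\qquad\sY(u)=\theta_+|\nabla u_+|^2+\theta_-|\nabla u_-|^2 .
\end{gather*}
Then $\E_J\sQ(u)=\E_J[u^2-\lambda u\cdot(u\circ U)]$. By \eqref{eq:flux}, $\Gamma$ is the increasing limit of
\begin{equation}\label{eq:var}
\Gamma_k=\max_{u\in\mathcal P_k}\bigl\{2\,\Esh u-a\,\E_J\sQ(u)\bigr\}=\frac1a\max_{u\in\mathcal P_k}\bigl\{2\,\Esh u-\E_J\sQ(u)\bigr\}.
\end{equation}
Constants are orthogonal, for the form $\E_J\sQ$, to functions with $\E_Ju=0$. In the second maximum they contribute $1/(1-\lambda)$.

\begin{proof}[Proof of Theorem \ref{thm:iact}]
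\emph{The spectrum of $K$.} Inequality \eqref{eq:PI} also holds with $\phi$ in place of $\psi$. So the spectrum of $K$ on functions of mean zero lies in a compact subset of $(-1,1)$ that is independent of $d$, and $0<\bar\tau<\infty$.

For smooth $v$, stationarity gives $\E[v\,(I-K)v]=\frac12\E(v\circ\phi-v)^2\le\frac12T^2\,\E|\nabla v|^2$. Taking $v=Kf$ and using Lemma \ref{lem:smooth}, we get
\[
K^2(I-K)\preceq\tfrac12T^2c_1(I-K^2).
\]
Every $\kappa\ne1$ in the spectrum thus satisfies $2\kappa^2\le T^2c_1(1+\kappa)$. We may therefore take $\delta=\frac12\min(1,(T^2c_1)^{-1})$.

\emph{The limit.} By Theorem \ref{thm:mix}(a), the series defining $\tau_d$ is dominated by a summable sequence, uniformly in large $d$. Now \eqref{eq:tau} follows from \eqref{eq:corr}, \eqref{eq:jump} and Fubini's theorem. The lower bound in \eqref{eq:D} follows from \eqref{eq:jump}, because $(g-1,g-1)=a\Gamma(0)-1$.

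\emph{The upper bound.} For $v\in\X_0$ we have $\langle b,v\rangle=\frac12\langle e,v-Uv\rangle$, and so $\langle b,v\rangle^2\le\frac12\langle v,(I-K_0)v\rangle$. Also $I+K_0\succeq\delta I$ on $\X_0$. Consequently
\[
r_0:=\sum_{n\ge0}|K_0^nb|^2\le\frac14+\frac1{2\delta}\le\frac1\delta .
\]
Let $z(w)=e^{sw-s^2/2}-\varrho(w)/\Phi'(w)$, so that $\Esh u-\E_Ju=\Est[uz]$. Define
\[
\mathcal Kv=\Est[\,v\circ U\mid P_0\eta\,],\qquad\Theta=\sum_{n\ge0}\lambda^n\mathcal K^n\,\Est[\,z\mid P_0\eta\,].
\]
For $u\in\mathcal P_k$ we have
\[
\Est[uz]=\Est[u\,(\Theta-\lambda\Theta\circ U)]=\Est[\theta_+u_+\Theta_++\theta_-u_-\Theta_-].
\]
The Cauchy--Schwarz inequality and \eqref{eq:var} give
\[
a\Gamma_k-\frac1{1-\lambda}\le\Est\bigl[\sQ(\Theta)\,\Phi'(w)/\varrho(w)\bigr]\le C(\sigma)\bigl(\Est\sQ(\Theta)^2\bigr)^{1/2}.
\]

Write $z=sw+z_2$. Then $z_2$ is orthogonal to $1$ and $w$, and $\|z_2\|_4\le C(\sigma)\sigma$, with norms now taken under $\Est$. Split $\Theta=\Theta_1+\Theta_2$ accordingly. The first part, $\Theta_1=s\langle\eta,(I-\lambda K_0)^{-1}b\rangle$, is linear, and
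\[
\Est\sQ(\Theta_1)=s^2\langle b,(I-\lambda K_0)^{-1}b\rangle\le2s^2r_0 .
\]
Since $\sQ(\Theta_1)$ is a sum of squares of Gaussian variables, $\|\sQ(\Theta_1)\|_2\le2\sqrt3\,s^2r_0$.

Up to the factor $\lambda^n$, the $n$th term of $\Theta_2$ has the law of $T_rz_2(w)$, where $r=|K_0^nb|$ and $T_r$ multiplies the $j$th Hermite polynomial by $r^j$. We claim that $\|T_rz_2\|_4\le3r^2\|z_2\|_4$. For $3r^2\ge1$ this holds because $T_r$ is a contraction. Otherwise it follows from Nelson's inequality $\|T_rz_2\|_4\le\|T_{\sqrt3r}z_2\|_2$ \cite{BGL}. Hence $\|\Theta_2\|_4\le3r_0\|z_2\|_4$. Altogether $\|\sQ(\Theta)\|_2\le C(\sigma)\sigma^2\delta^{-2}$, uniformly in $k$ and $\lambda$.
\end{proof}

\subsection{The optimal acceptance probability}
We use two inequalities for a probability density $e^{-\mathcal V}$ on a Euclidean space with $\mathcal V-|\cdot|^2/2$ convex. The first is the Poincar\'e inequality $\Var v\le\E|\nabla v|^2$ \cite{BGL}. The second, due to Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}, is
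\begin{equation}\label{eq:CFM}
\Var v\le\tfrac12\,\E|\nabla v|^2\qquad\text{if }\E\nabla v=0 .
\end{equation}
Both apply to $\E_J$ and polynomial $v$, by smoothing $|w|$. Since $\E_J$ is symmetric, \eqref{eq:CFM} holds for every even polynomial.

Let $m(s)=\Phi(-s)/\Phi'(s)=\int_0^\infty e^{-st-t^2/2}dt$. Then $m$ decreases, $sm(s)$ increases, and $\gamma=2s/m(s)$. Elementary integration gives
\begin{equation}\label{eq:mills}
\E_J|w|=\frac1{m(s)}-s,\qquad\E_Jw^2=1-s\,\E_J|w|,\qquad\int_{|w|}^\infty\varrho\le m(s)\,\varrho(w).
\end{equation}
Put $\iota=1-sm(s)$. At $\sigma=\sigma_0$ we have $\gamma=1$, $m=\sigma_0<1$ and $\iota=1-\sigma_0^2/2<0.6$. By continuity and monotonicity there is $\sigma_1<\sigma_0$ such that
\begin{equation}\label{eq:range}
m(s)\le1,\qquad\sqrt\iota\le\tfrac78\,\gamma\qquad\text{for all }\sigma\ge\sigma_1 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
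It suffices to prove the inequality for $\Gamma_k$, which is a smooth function of $\sigma$. Its integrated form then passes to the limit by monotone convergence. Let $u$ attain the second maximum in \eqref{eq:var}. Then $u/a$ attains the first, and $a\Gamma_k=\E_J\sQ(u)$.

\emph{Step 1: the derivative.} Let $\mathcal N=\eta\cdot\nabla-\nabla\cdot\nabla$ be the Ornstein--Uhlenbeck operator on $\X$. It preserves $\mathcal P_k$ and commutes with $U$. We can compute $\Gamma_k'$ by differentiating the first objective in \eqref{eq:var} along any smooth path through its maximiser. We choose the path $\sigma\partial_\sigma v=-\mathcal Nv$.

For a Hermite polynomial of degree $j$, $\Esh$ is proportional to $\sigma^j$. So $\Esh v$ is constant along the path. Next, $a\E_J[\,\cdot\,]=\Est[\,\Omega\,\cdot\,]$ with $\Omega=e^{-s^2/2-s|w|}$, and in the sense of distributions
\[
(\sigma\partial_\sigma-\mathcal N)\,\Omega=-\sigma e^{-s^2/2}\,\delta_0(w).
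\]
Along the path, $\sigma\partial_\sigma(v_\pm^2)=-\mathcal N(v_\pm^2)-2|\nabla v_\pm|^2$. Since $\mathcal N$ is symmetric for $\Est$ and $2\sigma\Phi'(s)=a\gamma$, we get
\[
2\sigma\,\partial_\sigma\bigl(a\,\E_Jv_\pm^2\bigr)=-a\bigl(\gamma\,\E_0v_\pm^2+4\,\E_J|\nabla v_\pm|^2\bigr).
\]
Therefore
\begin{equation}\label{eq:deriv}
2\sigma\,\Gamma_k'=\frac1a\bigl(\gamma\,\E_0\sQ(u)+4\,\E_J\sY(u)\bigr).
\end{equation}
As $a\le1$, the proposition follows once we show that
\begin{equation}\label{eq:goal}
\E_0\sQ(u)+4\,\E_J\sY(u)-\E_J\sQ(u)\ge s^2\rho\qquad(\sigma\ge\sigma_1).
\end{equation}

\emph{Step 2: separation by parity.} Write $u=(1-\lambda)^{-1}+u^{\rm e}+u^{\rm o}$, where $u^{\rm o}$ is odd in $\eta$ and $u^{\rm e}$ is even with $\E_Ju^{\rm e}=0$. Put $Q_{\rm e}=\E_J\sQ(u^{\rm e})$ and $Y_{\rm e}=\E_J\sY(u^{\rm e})$, and define $Q_{\rm o},Y_{\rm o}$ likewise. The three components are orthogonal for $\E_J\sQ$ and for $\E_J\sY$, so each solves its own maximisation problem. In particular
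\begin{equation}\label{eq:test}
Q_{\rm e}\ge(\Esh v)^2/\E_J\sQ(v)
\end{equation}
for every nonzero even $v\in\mathcal P_k$ with $\E_Jv=0$, and the same holds for $Q_{\rm o}$ and odd $v$. The choice $v=\langle\eta,b\rangle$ gives $Q_{\rm o}\ge s^2\rho/2$.

The two Poincar\'e inequalities, applied to $u^{\rm o}_\pm$ and $u^{\rm e}_\pm$, give $Q_{\rm o}\le Y_{\rm o}$ and $Q_{\rm e}\le Y_{\rm e}/2$. Furthermore
\[
\E_0\sQ(u)=\frac1{1-\lambda}+2\,\E_0u^{\rm e}+\E_0\sQ(u^{\rm e}+u^{\rm o}),\qquad\E_J\sQ(u)=\frac1{1-\lambda}+Q_{\rm e}+Q_{\rm o}.
\]
The left-hand side of \eqref{eq:goal} is thus at least $2\,\E_0u^{\rm e}+\frac72Y_{\rm e}+3Q_{\rm o}$. It remains to prove that
\begin{equation}\label{eq:cross}
|\E_0u^{\rm e}|\le\tfrac74\,Y_{\rm e}.
\end{equation}

\emph{Step 3: an upper bound for $|\E_0u^{\rm e}|$.} Define the symmetric matrices
\[
M=\sum_{n\ge0}\lambda^n\,K_0^nb\otimes K_0^nb,\qquad M_\pm=M\pm UMU .
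\]
They satisfy $M-\lambda K_0MK_0=b\otimes b$, and consequently
\[
\mathcal S:=\langle Me,e\rangle=\langle Mb,b\rangle=\theta_+\|M_+\|_{\HS}^2+\theta_-\|M_-\|_{\HS}^2 .
\]
Let $v\in\mathcal P_k$ and $\mathcal H=\nabla^2v+(\nabla^2v)\circ U$. This matrix is supported on $\X_0$, so $\langle\nabla^2v_\pm,M_\pm\rangle=\langle\mathcal H,M\pm K_0MK_0\rangle$. Summing over the signs gives the pointwise identity
\begin{equation}\label{eq:hess}
\sum_\pm\theta_\pm\langle\nabla^2v_\pm,M_\pm\rangle=\tfrac12\mathcal H[b,b]=\tfrac12\,\partial_w^2v_+ .
\end{equation}

Put $\mathsf k(w)=\int_{|w|}^\infty(t-|w|)\varrho(t)\,dt$, and let $\E^\perp$ average over $\eta^\perp$ only. We use in turn the invariance of $\E_J$ and $\E_0$ under $U$, Taylor's formula in $w$ (recall that $\varrho$ is even), identity \eqref{eq:hess}, and integration by parts:
\begin{align*}
\E_Jv-\E_0v&=\int\mathsf k(w)\,\E^\perp\bigl[\tfrac12\partial_w^2v_+\bigr]\,dw\\
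&=\sum_\pm\theta_\pm\,\E_J\Bigl[\nabla v_\pm\cdot\frac{\mathsf k\,M_\pm\eta^\perp-\mathsf k'\,M_\pm e}{\varrho}\Bigr].
\end{align*}
We have $|\mathsf k'(w)|=\int_{|w|}^\infty\varrho$. By \eqref{eq:mills} and \eqref{eq:range}, $\mathsf k\le m|\mathsf k'|\le|\mathsf k'|$ and
\[
\int\frac{\mathsf k'^2}\varrho\le m\int|\mathsf k'|=m\,\E_J|w|=\iota .
\]
The vector field that multiplies $\nabla v_\pm$ therefore has mean square at most $\iota\|M_\pm\|_{\HS}^2$ under $\E_J$. Taking $v=u^{\rm e}$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:up}
|\E_0u^{\rm e}|^2\le\iota\,\mathcal S\,Y_{\rm e}.
\end{equation}

\emph{Step 4: a lower bound for $Y_{\rm e}$.} If $\mathcal S=0$ we are done. Otherwise take $v=\langle M\eta,\eta\rangle-\E_J\langle M\eta,\eta\rangle$ in \eqref{eq:test}. By \eqref{eq:mills},
\[
\Esh v=(1+s^2-\E_Jw^2)\,\mathcal S=\frac s{m(s)}\,\mathcal S=\frac{\gamma\mathcal S}2 .
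\]
By \eqref{eq:CFM} and $\E_Jw^2\le1$, we have $\E_Jv_\pm^2\le2\|M_\pm\|_{\HS}^2$, so $\E_J\sQ(v)\le2\mathcal S$. Hence
\[
Y_{\rm e}\ge2Q_{\rm e}\ge\gamma^2\mathcal S/4 .
\]
Combined with \eqref{eq:up} and \eqref{eq:range}, this gives $|\E_0u^{\rm e}|\le(2\sqrt\iota/\gamma)\,Y_{\rm e}\le\frac74Y_{\rm e}$, which is \eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(a) Let $\Gamma_f=\int\Gamma\,d\nu_f$. The cost is a constant multiple of $(\Gamma_f-\frac12)/\sqrt\sigma$. By Proposition \ref{prop:mono}, on $[\sigma_1,\infty)$ we have
\[
2\sigma^{3/2}\,\frac d{d\sigma}\,\frac{\Gamma_f-\frac12}{\sqrt\sigma}\ge\frac12-(1-\gamma)_+\,\Gamma_f .
\]
The function $\Gamma_f$ is finite and nondecreasing there, and $\gamma(\sigma_0)=1$. So the right-hand side is positive on $[\sigma_2,\infty)$ for some $\sigma_2<\sigma_0$, and the cost is strictly increasing on that interval. By \eqref{eq:var} and Fatou's lemma, the cost is lower semicontinuous. It tends to infinity as $l\to0$, because $\tau(l)\ge\bar\tau>0$. A minimiser therefore exists, and every minimiser has $\sigma\le\sigma_2<\sigma_0$.

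(b) Theorem \ref{thm:iact} gives $\tau(l)\ge\bar\tau/a(l)$ for all $l$, and $\tau(l_0)\le(\bar\tau+C_\delta)/a_0$. Hence
\[
\frac{\bar\tau}{l_0a_0}\le\frac{\bar\tau}{l_{opt}\,a(l_{opt})}\le\mathsf C(l_{opt})\le\mathsf C(l_0)\le\frac{\bar\tau+C_\delta}{l_0a_0}.
\]
This proves the first bound, and shows that $l_{opt}\,a(l_{opt})\ge l_0a_0/(1+C_\delta/\bar\tau)$. The derivative of $\log(l\,a(l))$ with respect to $\log l$ is $1-\gamma$, and $\gamma'>0$. The maximum at $l_0$ is thus unique and nondegenerate, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By \eqref{eq:inter} and Lemma \ref{lem:clt}, $A1$ converges in law to $a(\xi)>0$. By Jensen's inequality, $1/A1\le\E[1\vee e^\Delta\mid q]$, which is bounded in $L^2$ for large $d$ by \eqref{eq:tail}. Hence $\E[1/A1]\to\Gamma(0)$. The variable $a(\xi)$ is constant exactly when $\rho=0$, which gives the comparison with $1/a$. Finally, by Proposition \ref{prop:mono},
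\[
2\sigma^{3/2}\,\frac d{d\sigma}\,\frac{\Gamma(0)}{\sqrt\sigma}\ge\min(1,\gamma)\,\frac{\sigma^2\rho}4-(1-\gamma)_+\,\Gamma(0).
\]
If $\rho>0$, the right-hand side is positive on $[\sigma_2,\infty)$ for some $\sigma_2<\sigma_0$, and we conclude as before.
\end{proof}

\section{Conclusions}\label{sec:conc}

At the scaling $h\sim l\,d^{-1/4}$, HMC is the ideal chain run with a clock whose law depends on the target only through $\Sigma$ and $\nu$. For local observables there is no universal optimal acceptance probability, but $0.651$ is a universal and sharp lower bound for it. Several questions remain.

\begin{itemize}
\item Theorem \ref{thm:lim} describes extensive observables as well as local ones, but our tuning results concern local observables only. We have not proved \eqref{eq:main} for an observable, such as the total potential energy, that is correlated with the field driving the clock.

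\item For $T\sqrt L\ge\pi$ we have the limit dynamics but no mixing bound uniform in $d$. Some condition excluding resonances, or a randomised integration time, will be needed there.

\item The bounded derivatives in Assumptions \ref{ass} exclude quartic potentials. Our results are also confined to stationary or warm starts.

\item With partial momentum refreshment, or with the No-U-Turn rule, the field would have to include observables of the momentum or of the whole orbit. It would be useful to know whether an inequality like Proposition \ref{prop:mono} holds for these algorithms.
\end{itemize}

\end{document}
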